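\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\fr}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\q}{\mathfrak q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }

\title{\bf The order of nondegeneracy of real orbits\\ in complex homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Orbits of real Lie groups are a rich source of CR-manifolds whose Levi form degenerates everywhere although no complex factor splits off. The first invariant of such a manifold $M$ is its order of nondegeneracy $k(M)$, the number of steps after which the iterated Levi kernels vanish. We ask how large $k(M)$ can be if $M$ is a holomorphically nondegenerate orbit of a real form $G$ of a complex semisimple group $L$ in an algebraic homogeneous space $Z=L/Q$.

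The known bounds concern flag manifolds. Following work of Kaup and Zaitsev \cite{KZ} on Hermitian symmetric spaces, Fels \cite{Fe} proved that $k(M)\le7$ if $Q$ is a maximal parabolic subgroup of a simple group, and that $k(M)\le3$ if the group is classical. He also found an orbit of order 3. Marini, Medori and Nacinovich \cite{MMN1} showed that $k(M)\le3$ in all flag manifolds and that $k(M)\le2$ for the closed orbits. The order has been computed for the closed orbits \cite{MMN2} and for the group $G_2$ \cite{MMM}. On the other hand, there are homogeneous hypersurfaces of every order, see Labovskii \cite{La} and \cite{MMN1,MM}. These were constructed with groups that are not semisimple.

In the first part of this paper we remove the assumption that $Q$ is parabolic. The relevant invariant turns out to be the {\it complexity} $c(Z)$, the least codimension of an orbit of a Borel subgroup of $L$ in $Z$. Our main result, Theorem \ref{main}, is the estimate
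\[
k(M)\le 14\,c(Z)+200 ,
\]
valid for every $L$, every real form $G$ and every algebraic subgroup $Q$. In particular, one bound holds for all spherical homogeneous spaces, that is, for all spaces of complexity zero. For several large classes we obtain much smaller constants. If $Q$ contains a maximal torus of $L$, or if $Z$ is a complex symmetric space, then $k(M)\le4$ (Theorem \ref{four}). If $M$ is homogeneous under any compact group, then $k(M)\le2$ (Theorem \ref{compact}). This contains the theorem of \cite{MMN1} on closed orbits.

In the second part we show that these results are of the right form. The bound 4 for isotropy groups of maximal rank is attained, and the linear growth in $c(Z)$ cannot be improved. Without a condition on $Z$ there is no bound, even for hypersurfaces and simple groups: $\SL_{2k+4}(\R)$ has a $k$-nondegenerate hypersurface orbit for each $k\ge3$ (Theorem \ref{hyper}). We do not determine the best constants in the main estimate. For spherical spaces we know only that the optimal bound lies between 4 and 200.

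Finally, for flag manifolds we replace the bounds by an exact formula (Theorem \ref{flag}). It covers all orbits, and hence both problems posed at the end of \cite{Fe}. It yields the order of every hypersurface orbit, the optimal bound for each flag manifold, and the list of simple real groups which have an orbit of order 3.

Section 2 expresses $k(M)$ through the isotropy representation and contains the Main Lemma \ref{growth}. The general bound is proved in Section 3, and the bounds 4 and 2 in Section 4. The examples follow in Section 5, and flag manifolds are treated in Section 6.

\section{Nondegeneracy and the isotropy representation}

\noindent{\bf General notation.}
Let $L$ be a connected complex semisimple group and $G$ a connected real form. Lie algebras are written in fraktur, and $\sigma$ is the conjugation of $\fr l$ fixing $\fr g$. Let $Z$ be a homogeneous algebraic $L$-variety, $M=G\cdot z$ an orbit and $Q\subset L$ the isotropy group of $z$. Passing to a finite cover of $Z$, we assume that $Q$ is connected. Annihilators are denoted by $\perp$, and we identify $\fr l^*$ with $\fr l$ by the Killing form. For a Lie algebra $\fr a$, let $\U_j(\fr a)$ be the span of the products of at most $j$ elements of $\fr a$ in the enveloping algebra $\U(\fr a)$. We write $\U_j:=\U_j(\q)$ and $\U:=\U(\q)$.

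\head{The filtration of a CR-algebra.}
The germ of $M$ is described by the CR-algebra $(\fr g,\q)$ in the sense of \cite{MN}. In this subsection $\fr g$ may be any finite-dimensional real Lie algebra and $\q$ any complex subalgebra of $\fr l=\fr g^\C$. Put
\[
\q^{(0)}:=\q,\qquad \q^{(j+1)}:=\{w\in\q^{(j)}:[w,\sigma\q]\subset\q^{(j)}+\sigma\q\}.
\]
We use the following results of \cite[Section 5]{Fe}. All $\q^{(j)}$, as well as $\q^{(1)}+\sigma\q^{(1)}$, are subalgebras. The manifold $M$ is holomorphically nondegenerate ({\it nondegenerate}, for short) if and only if $\q^{(j)}=\q\cap\sigma\q$ for some $j$, and $k(M)$ is the least such $j$. We allow $k(M)=0$, the totally real case. Note that the filtration does not change if $\fr g$ is enlarged and $\q$ is kept.

Consider the $\q$-module $E:=\fr l/\q$, its dual $\q^\perp$, and the subspaces
\[
E^0:=(\q+\sigma\q)/\q,\quad E^j:=\{v\in E:\U_jv\subset E^0\},\qquad
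V^0:=(\q+\sigma\q)^\perp,\quad V^j:=\U_jV^0 .
\]
Then $V^j$ is the annihilator of $E^j$, and $\dim V^0$ is the CR-codimension of $M$.

\begin{lemma}\label{dict}
$M$ is nondegenerate if and only if $E^0$ contains no nonzero $\q$-submodule. In that case $k(M)$ is the least $j$ with $E^j=0$, or equivalently with $V^j=\q^\perp$.
\end{lemma}

\begin{proof}
We have $E^{j+1}=\{v\in E^j:\q v\subset E^j\}$. By induction, $E^j=(\q+\sigma\q^{(j)})/\q$. Finally, $\bigcap_jE^j$ is the largest submodule contained in $E^0$.
\end{proof}

\head{Producing submodules.}
We return to the algebraic setting. For $0\ne v\in E$ let $\nu(v)$ be the least $j$ such that $\U_jv$ contains a nonzero submodule. For nondegenerate $M$, Lemma \ref{dict} gives
\begin{equation}\label{knu}
k(M)\le\max_{v\ne0}\nu(v).
\end{equation}
The right-hand side does not involve the real form. For $a\in Q$ we have $\U_jav=a\,\U_jv$, so $\nu(av)=\nu(v)$. Also $\nu(v)\le j+\nu(w)$ whenever $0\ne w\in\U_jv$.

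\begin{mainlemma}\label{growth}
Let $0\ne v\in E$ and $F:=\U v$. Let $p\in\U_d$ be such that $I:=pF\ne0$. If $i\ge0$ and $\nu(v)\ge d+i$, then
\[
\dim\,(I\cap\U_{d+i}\,av)>i\qquad\text{for generic }a\in Q.
\]
In particular, $\nu(v)\le d+\dim I-1$.
\end{mainlemma}

\begin{proof}
Put $I_j(a):=I\cap a\,\U_jv$. Since $Qv$ spans $F$, there is a dense Zariski open set $Q'\subset Q$ on which $p\,av\ne0$ and on which all $I_j(a)$ have constant dimension. The $I_j$ are holomorphic vector bundles over the connected manifold $Q'$. As $p\,av\in I_d(a)$, we have $I_d\ne0$. It suffices to show that $I_j\ne I_{j+1}$ for $d\le j<\nu(v)$.

Suppose $I_j=I_{j+1}$ with $j\ge d$. A local section of $I_j$ has the form $a\mapsto a\,u(a)$ with $u(a)\in\U_jv$. Its derivatives along left-invariant vector fields lie both in $I$ and in $a\,\U_{j+1}v$, hence in $I_j(a)$. Thus $I_j(a)$ is a nonzero subspace $I'$ independent of $a$. Now $a^{-1}I'\subset\U_jv$ for all $a\in Q'$, and by density for all $a\in Q$. These translates span a submodule, so $\nu(v)\le j$.
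\end{proof}

\head{Interpolation.}
The operators $p$ will come from a torus $S\subset Q$. An element of $\U_d(\fr s)$ is a polynomial of degree at most $d$ on $\fr s^*$, and it acts on each weight space by its value at the weight. For a finite subset $X$ of a vector space, let $\delta(X)$ be the least $d$ such that every function on $X$ is the restriction of a polynomial of degree at most $d$. A polynomial {\it isolates} $x$ in $X$ if $x$ is the only point of $X$ at which it is nonzero.

\begin{lemma}\label{interp}
{\rm(i)} For $y\notin X$ some polynomial of degree at most $\delta(X)+1$ vanishes on $X$ but not at $y$. Moreover, $\delta(X\cup X')\le\delta(X)+\delta(X')+1$.

{\rm(ii)} Let $R$ be a finite set of nonzero vectors in a Euclidean space such that $\langle\gamma,\beta^\vee\rangle:=2(\gamma,\beta)/(\beta,\beta)$ is an integer for all $\beta,\gamma\in R$. Then $\delta(R\cup\{0\})\le4$.
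\end{lemma}

\begin{proof}
ad (i): Choose an affine function $\ell$ vanishing at $y$ and nowhere on $X$. Interpolate $1/\ell$ on $X$ by $g$, and take $1-\ell g$. It follows that each $y\in X'\setminus X$ can be isolated in $X\cup X'$ in degree $\delta(X)+\delta(X')+1$. Now interpolate a given function on $X$ and correct its values at these points.

ad (ii): For $\beta\in R$ put $p_\beta(\chi):=\prod_{j=-2}^{1}(\langle\chi,\beta^\vee\rangle-j)$, and put $p_0:=1$. Then $p_\beta(\beta)\ne0$. By the Cauchy--Schwarz inequality, $p_\beta(\gamma)=0$ for all other $\gamma\in R\cup\{0\}$ with $|\gamma|\le|\beta|$. If the vectors are ordered by length, the matrix $(p_\beta(\gamma))$ is therefore triangular and invertible.
\end{proof}

\section{A bound in terms of the complexity}

Write $c:=c(Z)$. Fix a Levi decomposition $Q=K\ltimes Q_u$, a maximal torus $S$ of $K$, and a Borel subalgebra $\fr s\oplus\fr n$ of $\q$, where $\fr n$ consists of nilpotent elements. Choose a Borel subgroup $B$ of $L$, with maximal torus $T$ and Lie algebra $\fr b=\fr t\oplus\fr u$, such that $S\subset T$ and $\fr n\subset\fr u:=[\fr b,\fr b]$. Then $\fr b\cap\q=\fr s\oplus\fr n$. The roots of $\fr u$ are called positive, and $e_\beta$ spans the root space $\fr l^\beta$.

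For an $S$-module $A$, let $A_\chi$ be the weight space of $\chi$. For a subspace $P$ of the rational span of the characters of $S$, put $A_P:=\bigoplus_{\chi\in P}A_\chi$, and let $\rho(P)$ be the number of positive roots of $K$ in $P$.

The plan is to single out a submodule $Y\subset E$ which has few weights, and to show that it can be reached in few steps.

\head{Counting weights.}
The complexity enters only through the next lemma. We use Vinberg's theorem that every closed irreducible $B$-stable subvariety of $Z$ contains a $B$-orbit of codimension at most $c$ (\cite{Vi}, see also \cite{Kn}).

\begin{lemma}\label{count}
For every $P$ we have $\dim(\fr u/\fr n)_P\le\dim P+\rho(P)+c$.
\end{lemma}

\begin{proof}
Both the $B$-orbits in $L/Q$ and the $Q$-orbits in $L/B$ correspond to double cosets in $L$. Hence every closed irreducible $Q$-stable subvariety of $L/B$ contains a $Q$-orbit of codimension at most $c$.

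Let $S'\subset S$ be the subtorus annihilated by $P$, and $C$ its centralizer in $L$. The orbit $X'=CB/B$ is the full flag manifold of $C$. It has dimension $\dim\fr u_P$ and is fixed pointwise by $S'$. Let $X$ be the closure of $QX'$. The smooth points of $X$ whose $Q$-orbit has codimension at most $c$ form a nonempty open $Q$-stable subset, which therefore contains a point $y\in X'$. The $S'$-invariants in $\q\cdot y\subset T_yX$ are $\q_P\cdot y$. So $T_yX'/(\q_P\cdot y)$ embeds into $T_yX/(\q\cdot y)$, and
\[
\dim\fr u_P\le\dim\q_P-\dim S'+c=\dim\fr n_P+\rho(P)+\dim P+c.\qedhere
\]
\end{proof}

The space $\q_u^\perp$ is $Q$-stable and contains both $\q$ and $\fr b$. Define the submodule
\[
Y:=\q_u^\perp/\q\subset E .
\]
As $S$-modules, $\fr l/\q_u^\perp\cong\q_u^*$ and $\q\oplus\q_u^*\cong\fr n\oplus\fr s\oplus\fr n^*$. Consequently
\begin{equation}\label{Y}
Y\cong\fr u/\fr n\ \oplus\ \fr t/\fr s\ \oplus\ (\fr u/\fr n)^* .
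\end{equation}
Let $\Psi$ be the set of weights of $\fr u/\fr n$, and put $\Omega:=\Psi\cup\{0\}\cup-\Psi$. This is the set of weights of the $K$-module $Y\oplus\C$.

\begin{lemma}\label{omega}
$\delta(\Omega)\le6c+92$.
\end{lemma}

\begin{proof}
Let $\Omega_0\subset\Omega$ be nonempty and stable under the Weyl group of $K$. It suffices to isolate one point in $\Omega_0$ by a polynomial of degree at most $6c+92$. Indeed, all points of its Weyl orbit can then be isolated, and the lemma follows by removing one orbit at a time.

We choose mutually orthogonal roots $\alpha_1,\dots,\alpha_m$ of $K$ and sets $\Omega_0\supset\dots\supset\Omega_m\ne\emptyset$ recursively. As long as possible, take a root $\alpha_i$ orthogonal to its predecessors such that $\alpha_i^\vee$ does not vanish identically on $\Omega_{i-1}$. Let $n_i$ be the maximum of $\alpha_i^\vee$ on $\Omega_{i-1}$, and $\Omega_i$ the subset where it is attained. The reflection in $\alpha_i$ preserves $\Omega_{i-1}$. So $n_i\ge1$, and the values of $\alpha_i^\vee$ on $\Omega_{i-1}$ are integers in $[-n_i,n_i]$. Hence, with $n:=\sum n_i$, some polynomial of degree $2n$ vanishes on $\Omega_0\setminus\Omega_m$ and nowhere on $\Omega_m$.

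We claim that $n\le2c+21$. Assume $m\ge1$ and pick $\chi\in\Omega_m$. Since weight strings are unbroken, $\Omega$ contains all points $\chi-\sum j_i\alpha_i$ with $0\le j_i\le n_i$. They lie in a subspace of dimension at most $m+1$, and a root system of rank $r$ has at most $2r^2$ positive roots. Lemma \ref{count} therefore gives
\[
2^{m-1}(n-m+2)\le\prod_i(n_i+1)\le4m^2+10m+7+2c .
\]
For $n\ge\max(m,22)$ one has $2^{m-1}(n-m+2)-n>4m^2+10m-15$. Indeed, the left side is nondecreasing in $n$, and the inequality is immediate at $n=\max(m,22)$. The two estimates together prove the claim.

Next let $P$ be the span of $\Omega_m$. We claim that $\rho(P)\le24$. No root of $K$ in $P$ is orthogonal to all $\alpha_i$, for otherwise the recursion could be continued. In particular $\rho(P)=0$ if $m=0$. If $m\ge1$, the functions $\alpha_i^\vee/n_i$ coincide on $P$. So $\alpha_1^\vee$ takes only the values $\pm1,\pm2,\pm3$ on the roots in $P$. For the ordering defined by $\alpha_1^\vee$, these roots form a system in which all heights are at most 3. Its components are thus of type $A_1,A_2,A_3$ or $B_2$, with at most six positive roots each. There are at most four components by Bessel's inequality, because the angle between two nonorthogonal roots satisfies $\cos^2\ge\frac14$. This proves the second claim.

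By Lemma \ref{count}, the set $\Psi\cap P$ consists of a basis $\chi_1,\dots,\chi_r$ of $P$ and at most $c+24$ further points. Clearly $\delta(\{0,\pm\chi_1,\dots,\pm\chi_r\})\le2$. By Lemma \ref{interp}, each additional point raises $\delta$ by at most one, so $\delta(\Omega_m)\le2c+50$. A point of $\Omega_m$ can thus be isolated in $\Omega_0$ in degree $2(2c+21)+2c+50$.
\end{proof}

\begin{lemma}\label{inY}
For $0\ne v\in Y$ we have $\nu(v)\le7c+93$.
\end{lemma}

\begin{proof}
Suppose first that $F:=\U v$ has a weight $\chi\ne0$. By \eqref{Y} and Lemma \ref{count}, applied to the line through $\chi$, we have $\dim F_\chi\le c+2$. Apply the Main Lemma to a polynomial of degree at most $6c+92$ which isolates $\chi$ in $\Omega$.

Otherwise $F\subset Y_0$. Then $\fr s$ and all $\q_\chi$ with $\chi\ne0$ annihilate $F$, so only $\fr n_0$ acts. In the $\fr n_0$-stable chain
\[
\fr s+\fr n_0\ \subset\ \fr s+\fr u_0\ \subset\ \fr t+\fr u_0\ \subset\ (\q_u^\perp)_0
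\]
the middle quotient is a trivial module. The other two have dimension at most $c$, by \eqref{Y} and Lemma \ref{count} with $P=0$. As $\fr n_0$ acts nilpotently, every product of $2c+1$ of its elements annihilates $Y_0$. Hence $\U_{2c}v=F$.
\end{proof}

\head{Reaching the submodule $Y$.}
Choose $\tau\in\fr t$ at which the roots of $\fr l$ take distinct real values, positive on the positive roots. Call a positive root $\beta$ {\it ordinary} if $\beta^\vee\notin\fr s$ and $\fr n$ contains an element
\[
x_\beta\in e_\beta+\sum_{\gamma(\tau)>\beta(\tau)}\fr l^\gamma .
\]
Call the other positive roots {\it exceptional}. Let $R$ be the set of restrictions to $S$ of all roots whose coroot lies in $\fr s$.

\begin{lemma}\label{ordinary}
{\rm(i)} Exceptional roots restrict to elements of $\Psi\cup R$, and at most $c+3$ of them have the same restriction.

{\rm(ii)} Let $0\ne v\in E$ have a representative $\xi\in\fr l$ with no component in $\fr l^{-\beta}$ for exceptional $\beta$. Then $\U_1v\cap Y\ne0$.
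\end{lemma}

\begin{proof}
ad (i): Bring a basis of $\fr n_\chi\subset\fr u_\chi$ into echelon form with respect to $\tau$. This yields $x_\beta$ for all but $\dim(\fr u/\fr n)_\chi\le c+2$ of the positive roots restricting to $\chi$. Further, the Killing form is nondegenerate on $\fr s$, so a root whose coroot lies in $\fr s$ is determined by its restriction.

ad (ii): If $\xi\in\fr b$, then $v\in Y$. Otherwise choose, among the positive roots $\beta$ for which $\xi$ has a component in $\fr l^{-\beta}$, the one with largest $\beta(\tau)$. It is ordinary, and
\[
[x_\beta,\xi]\in\C^*\beta^\vee+\fr u\subset\fr b\setminus\q .
\]
The class of this bracket is a nonzero element of $\U_1v\cap Y$.
\end{proof}

\begin{theorem}\label{main}
Let $L$ be a complex semisimple group, $Q$ any algebraic subgroup and $G$ any real form. Every holomorphically nondegenerate $G$-orbit $M$ in $Z=L/Q$ satisfies
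\[
k(M)\le14\,c(Z)+200 .
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{interp} and \ref{omega} we have $\delta(\Omega\cup R)\le d:=6c+97$. Let $0\ne v\in E$ and $F:=\U v$. By \eqref{knu} it suffices to bound $\nu(v)$, and we may assume $\nu(v)\ge d+c+3$.

\medskip\noindent
{\bf Claim.} For some $a\in Q$, the space $\U_{d+c+3}\,av$ contains a vector as in Lemma \ref{ordinary}(ii).

\medskip
Suppose that $F$ has a weight $\chi\notin\Omega\cup R$. Take a polynomial $p$ of degree at most $d+1$ which vanishes on $\Omega\cup R$ but not at $\chi$. Choose $a$ with $p\,av\ne0$, and a representative $\xi$ of $av$. The set $\Omega\cup R$ is symmetric, so by Lemma \ref{ordinary}(i) the representative $p\,\xi$ of $p\,av$ is as required.

Otherwise all weights of $F$ lie in $\Omega\cup R$. Isolate one of them, say $\chi$, by a polynomial of degree at most $d$. By the Main Lemma, $F_\chi\cap\U_{d+c+3}\,av$ has dimension at least $c+4$ for some $a$. Lift this space isomorphically to a subspace of $\fr l_\chi$. By Lemma \ref{ordinary}(i), the requirement imposes at most $c+3$ linear conditions on it. This proves the claim.

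Thus $\U_{d+c+4}\,av$ contains a nonzero element of $Y$. Lemma \ref{inY} now gives
\[
\nu(v)\le(d+c+4)+(7c+93)\le14c+200.\qedhere
\]
\end{proof}

\section{Maximal rank, symmetric spaces and compact groups}

\noindent{\bf Isotropy with a large torus.}
If a Cartan subalgebra of $\q$ acts diagonalizably, a single interpolation suffices.

\begin{prop}\label{cartan}
Let $M$ be nondegenerate. Suppose that a Cartan subalgebra of $\q$ acts diagonalizably on $E$, with set of weights $\Sigma$. Then $k(M)\le\delta(\Sigma)$.
\end{prop}

\begin{proof}
Put $d:=\delta(\Sigma)$ and let $v\in E^d$. All Cartan subalgebras $\fr s$ of $\q$ are conjugate, so each of them satisfies $\U(\fr s)v=\U_d(\fr s)v\subset E^0$. Their union is dense in $\q$. Hence $x^nv\in E^0$ for all $x\in\q$ and $n\ge0$. The powers $x^n$ span $\U$, so $\U v\subset E^0$. By Lemma \ref{dict}, $v=0$.
\end{proof}

\begin{theorem}\label{four}
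Suppose that $Q$ contains a maximal torus of $L$, or that $\q$ is the fixed algebra of an involutive automorphism $\theta$ of $\fr l$. Then every holomorphically nondegenerate orbit $M$ of a real form in $L/Q$ satisfies $k(M)\le4$.
\end{theorem}

\begin{proof}
In both cases the Lie algebra $\fr s$ of a maximal torus of $Q$ is a Cartan subalgebra of $\q$. By Proposition \ref{cartan} it suffices to check that the nonzero weights of $\fr s$ on $\fr l$ satisfy the hypothesis of Lemma \ref{interp}(ii). In the first case they are the roots of $\fr l$.

In the second case let $\beta\ne0$ be a weight. Choose $\theta$-eigenvectors $x\in\fr l_\beta$ and $y\in\fr l_{-\beta}$ which are not orthogonal for the Killing form. They have the same eigenvalue, so $[x,y]\in\q_0=\fr s$. This bracket is a nonzero multiple of the vector dual to $\beta$. Thus $x$ and $y$ generate a copy of $\fr{sl}_2$ with coroot $\beta^\vee\in\fr s$, and $\beta^\vee$ has integral eigenvalues.
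\end{proof}

\noindent{\bf Remark.}
For parabolic $Q$, no two weights of $E$ are opposite. The factor with $j=-2$ can then be omitted from $p_\beta$, and we recover the bound 3 of \cite{MMN1}.

\head{Compact groups.}
Here no assumption on the isotropy is needed.

\begin{theorem}\label{compact}
Let $(\fr g,\q)$ be a CR-algebra, where $\fr g$ is the Lie algebra of a compact group. Then $\q^{(3)}=\q^{(2)}$. Hence every holomorphically nondegenerate CR-manifold $M$ which is locally homogeneous under a compact group satisfies $k(M)\le2$.
\end{theorem}

\begin{proof}
Put $A_j:=\q^{(j)}+\sigma\q$. The subalgebra $\fr f:=\q^{(1)}+\sigma\q^{(1)}$ satisfies $A_1=\fr f+\sigma\q$. By the definition of $\q^{(2)}$, the stabilizer of $A_1$ in $\fr f$ is $\fr r:=\q^{(2)}+\sigma\q^{(1)}$. So $\fr r$ and
\[
\fr h:=\fr r\cap\sigma\fr r=\q^{(2)}+\sigma\q^{(2)}
\]
are subalgebras. The algebra $\fr h$ acts on
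\[
A_1/\fr r=\fr f/\fr r\ \oplus\ A_2/\fr r .
\]
Since $A_2=\fr r+\sigma\q$, the subalgebra $\sigma\q^{(2)}$ preserves both summands. It therefore annihilates the projection $\pi$ onto the first summand, regarded as a vector in the $\fr h$-module $\mathrm{End}(A_1/\fr r)$.

A $\fr g$-invariant Hermitian product on $\fr l$ induces one on this module, for which $\xi\in\fr h$ has adjoint $-\sigma\xi$. Hence $\langle\eta\pi,\pi\rangle=0$ for $\eta\in\sigma\q^{(2)}$ and for $\eta\in\q^{(2)}$, and so for all $\eta\in\fr h$. For $\xi\in\q^{(2)}$ we get
\[
\|\xi\pi\|^2=-\langle(\sigma\xi)\xi\pi,\pi\rangle=-\langle[\sigma\xi,\xi]\pi,\pi\rangle=0 .
\]
Thus $\q^{(2)}$ preserves $\ker\pi=A_2/\fr r$. This gives $[\q^{(2)},\sigma\q]\subset A_2$, that is, $\q^{(3)}=\q^{(2)}$.
\end{proof}

The bound is attained. Take $\fr g=\fr{su}(4)$, and let $\q$ consist of the traceless upper triangular matrices with vanishing $(2,3)$-entry. Then $V^1$ contains all root spaces of $\q^\perp$ except the one in position $(1,4)$, and $V^2=\q^\perp$.

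\section{Orbits of higher order}

\noindent{\bf A 4-nondegenerate orbit.}
The bound 3 for flag manifolds extends neither to spherical spaces nor to isotropy groups of maximal rank.

\begin{prop}\label{ex4}
The real form $\SO_8(\C)$ of $\SO_8(\C)\times\SO_8(\C)$ has a 4-nondegenerate orbit of codimension 2 in the product of $\SO_8(\C)/(\SO_4(\C)\times\SO_4(\C))$ and the 6-dimensional projective quadric.
\end{prop}

\begin{proof}
Let $W=W_1\oplus W_2$ be an orthogonal sum, where each $W_i$ is the complexification of a real quadratic space of signature $(2,2)$. Choose real isotropic vectors $0\ne v_i\in W_i$ and put $v:=v_1+v_2$. In $\fr{so}(W)=\Lambda^2W$, let $\fr a:=\fr{so}(W_1)\oplus\fr{so}(W_2)$, and let $\fr p$ be the stabilizer of $\C v$. Then
\[
\fr a^\perp=W_1\wedge W_2,\qquad\fr p^\perp=v\wedge v^\perp,\qquad\fr a^\perp\cap\fr p^\perp=\C e,\quad e:=v_1\wedge v_2 .
\]
Take $\fr l=\fr{so}(W)\oplus\fr{so}(W)$, $\sigma(\xi,\eta)=(\bar\eta,\bar\xi)$ and $\q=\fr a\oplus\fr p$. Then $V^j=\U_j(\fr a)e\oplus\U_j(\fr p)e$.

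For an isotropic vector $0\ne w\in\C^n$ with $n\ge3$, the spaces $\U_j(\fr{so}_n)w$ for $j=0,1,2$ are $\C w$, $w^\perp$ and $\C^n$. Applied to $\fr p^\perp\cong v^\perp/\C v$, this gives $\U_2(\fr p)e=\fr p^\perp$. Applied to the two factors of $\fr a^\perp\cong W_1\otimes W_2$, it shows that $\U_3(\fr a)e$ is a hyperplane in $\fr a^\perp$ and that $\U_4(\fr a)e=\fr a^\perp$. By Lemma \ref{dict}, the order is 4.
\end{proof}

This space is spherical and its isotropy group has maximal rank. Enlarging $\fr{so}_8(\C)$ to $\fr{so}(8,8)$ and keeping $\q$, we obtain an example of maximal rank in which $L$ is simple.

\head{Linear growth.}
Next we show that Theorem \ref{main} has the correct order of magnitude. The construction starts from a homogeneous tube of order $k$; compare the examples in \cite{La,FK}.

\begin{prop}\label{linear}
For every $k\ge1$ there is a $k$-nondegenerate orbit of a real form in a space $Z=L/Q$ with $c(Z)\le3k+3$.
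\end{prop}

\begin{proof}
On $\R^{k+2}$, with coordinates $x,z_0,\dots,z_k$, consider the vector fields
\[
D=x\partial_x-\sum_jjz_j\partial_{z_j},\qquad X_j=\partial_{z_j}-x\partial_{z_{j-1}}\quad(1\le j\le k).
\]
They annihilate $\sum z_jx^j$. They span a Lie algebra $\fr a$, since $[D,X_j]=jX_j$ and the $X_j$ commute. Their values at $o=(1,0,\dots,0)$ span the kernel of $\varphi:=\sum dz_j$.

Let $\fr v$ be the space of constant vector fields, and put
\[
\fr g':=\fr a\ltimes\fr v,\qquad\q:=\{A+iA(o):A\in\fr a^\C\},
\]
where $A(o)$ is regarded as an element of $\fr v^\C$. The space $\q$ is the image of the isotropy algebra at $o$ under the automorphism which fixes $\fr a^\C$ and multiplies $\fr v^\C$ by $-i$. So it is an algebraic subalgebra.

For the CR-algebra $(\fr g',\q)$ we have $E\cong\fr v^\C$ and $V^0=\C\varphi$, and $\q$ acts on constant 1-forms by Lie derivatives. For $m\ge1$, the space $V^m$ is therefore spanned by $dx$ and the forms $\sum_jj^l\,dz_j$ with $0\le l\le m$. By Vandermonde's determinant, the order is $k$.

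All fields in $\fr g'$ project to affine vector fields on each $(x,z_j)$-plane. This gives an algebraic embedding of $\fr g'$ into $\fr g:=\fr{sl}_3(\R)^{k+1}$, and $(\fr g,\q)$ still has order $k$. The complexity of any homogeneous space of $L=\SL_3(\C)^{k+1}$ is at most $\dim L/B=3k+3$.
\end{proof}

\head{Hypersurfaces.}
The orbits just constructed have large codimension. In contrast to the case of flag manifolds, the order is unbounded also for hypersurface orbits of simple groups.

\begin{theorem}\label{hyper}
For every $k\ge3$, the group $\SL_{2k+4}(\R)$ has a $k$-nondegenerate hypersurface orbit in an algebraic homogeneous space of $\SL_{2k+4}(\C)$.
\end{theorem}

\begin{proof}
On $W=\C^{k+2}$, with coordinates $s,t,z_0,\dots,z_{k-1}$, consider the form
\[
f=\sum_{j=0}^{k-1}z_j\,s^{k-1-j}t^j
\]
of degree $k$; it is a classical form of Perazzo type. Let $v$ be the point with $s=z_0=1$ and all other coordinates zero, so that $f(v)=1$. For $\xi\in\fr{sl}(W)$ put $f_\xi(w):=df_w(\xi w)$ and $\lambda(\xi):=f_\xi(v)$. Let $\fr a$ and $\fr p$ be the stabilizers of $\C f$ and $\C v$ in $\fr{sl}(W)$. On each of them, $\lambda$ is the differential of an algebraic character.

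\smallskip\noindent{\sc The CR-algebra.}
Written as vector fields, the elements
\[
s\partial_{z_j}-t\partial_{z_{j-1}}\quad(1\le j<k),\qquad s\partial_t-\sum_{j\ge1}jz_j\partial_{z_{j-1}}
\]
belong to $\fr a$. Their values at $v$ are $\partial_{z_j}$ and $\partial_t$. The diagonal matrix with entries $a$, $b$ and $\mu-(k-1-j)a-jb$ satisfies $f_\xi=\mu f$ and has trace $k\mu+(1-\binom k2)(a+b)$. As $k\ge3$, any $a$ and $\mu$ can be completed by some $b$ to an element of $\fr a$. Hence $\fr av=W$. It follows that $\fr a+\fr p=\fr{sl}(W)$, and that some $\eta\in\fr a\cap\fr p$ has $\lambda(\eta)=1$.

On $\fr l':=\fr{sl}(W)\oplus\fr{sl}(W)$ put $\sigma(\xi,\xi'):=(\bar\xi',\bar\xi)$ and $\Lambda(\xi,\xi'):=\lambda(\xi)-\lambda(\xi')$. Define the algebraic subalgebra
\[
\q':=(\fr a\oplus\fr p)\cap\ker\Lambda,\qquad\text{so that}\qquad\sigma\q'=(\fr p\oplus\fr a)\cap\ker\Lambda .
\]
Each element of $\ker\Lambda$ is a sum of elements of $\fr a\oplus\fr p$ and $\fr p\oplus\fr a$. After shifting a multiple of $(\eta,0)$ from one summand to the other, both lie in $\ker\Lambda$. So $\q'+\sigma\q'=\ker\Lambda$ is a hyperplane.

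\smallskip\noindent{\sc Its order.}
Since $\lambda([\eta,\fr a+\fr p])=0$, the element $(\eta,0)$ annihilates $\Lambda$. It also spans a complement of $\q'$ in $\fr a\oplus\fr p$. By the Poincar\'e--Birkhoff--Witt theorem,
\[
\U_j(\q')\Lambda=\U_j(\fr a\oplus\fr p)\Lambda=\C\Lambda\oplus\U_j^+(\fr a)\lambda\oplus\U_j^+(\fr p)\lambda ,
\]
where $\U_j^+$ is spanned by the nonempty products. This is to be compared with $\q'^\perp=\C\Lambda\oplus\fr a^\perp\oplus\fr p^\perp$.

For $\psi\in W^*$ with $\psi(v)=0$ we have $v\otimes\psi\in\fr p$ and $\lambda([v\otimes\psi,\xi])=k\,\psi(\xi v)$. Hence $\U_1^+(\fr p)\lambda=\fr p^\perp$. For $g$ in the connected group with Lie algebra $\fr a$ we have
\[
\lambda(g^{-1}\xi g)=f_\xi(gv)/f(gv),
\]
and $g\mapsto gv$ is a submersion into $W$. So $\xi$ is annihilated by $\U_j^+(\fr a)\lambda$ if and only if $f_\xi-\lambda(\xi)f$ vanishes to order at least $j+1$ at $v$. This polynomial has degree at most $k$, so for $j=k$ the condition forces $\xi\in\fr a$. For $j=k-1$ it is satisfied by $\xi=t\partial_{z_{k-1}}\notin\fr a$, because then $f_\xi=t^k$. The order is therefore $k$.

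\smallskip\noindent{\sc Passage to a simple complex group.}
Embed $\fr l'$ block diagonally in $\fr l:=\fr{sl}(W\oplus W)$. The conjugation $(w,w')\mapsto(\bar w',\bar w)$ extends $\sigma$ and defines the real form $\fr{sl}_{2k+4}(\R)$. It interchanges the upper right block $\fr m$ and the lower left block. Put
\[
\q:=\q'\oplus\C\,\mathrm{diag}(\mathrm{Id},-\mathrm{Id})\oplus\fr m .
\]
Then $\q^\perp=(\q'^\perp\cap\fr l')\oplus\fr m$. The space $V^0$ is spanned by $\Lambda$, which corresponds under the trace form to $\mathrm{diag}(e,-e)$, where $e$ is the traceless part of $v\otimes df_v$. The eigenvalues of $e$ are $k(k+1)/(k+2)$ and $-k/(k+2)$. No two of them add up to zero, so $[\fr m,V^0]=\fr m$. Hence $V^j=\U_j(\q')\Lambda\oplus\fr m$ for $j\ge1$, and the order is again $k$.
\end{proof}

\section{The exact order in flag manifolds}

\noindent{\bf A root theoretical formula.}
Now let $Q$ be parabolic. Then $\q$ contains a $\sigma$-stable Cartan subalgebra $\fr t$ of $\fr l$ \cite{Wo}. Let $\Phi$ be its root system and $\Phi^n$ the set of roots of the nilradical $\q^\perp$. The roots of $V^0$ form the set
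\[
\Gamma:=\Phi^n\cap\sigma\Phi^n .
\]
Choose positive roots such that
\begin{equation}\label{adapted}
\Phi^n\subset\Phi^+,\qquad\Phi^+\cap\sigma\Phi^n=\Gamma .
\end{equation}
To do so, write $\Phi^n=\{\alpha:\alpha(x)>0\}$ and $\sigma\Phi^n=\{\alpha:\alpha(y)>0\}$, and use a regular element close to $x-\varepsilon y$ for small $\varepsilon>0$. Let $\fr u$ be the sum of the positive root spaces, and $J$ the set of simple roots in $\Phi^n$. Thus $J$ is the set of nodes of the Dynkin diagram which defines $Z$. We number the nodes as in Bourbaki. In a simply laced system all roots count as long.

Write $\gamma\le\beta$ if $\beta-\gamma$ is a nonnegative combination of simple roots. For positive roots $\gamma\le\beta$ put
\[
d(\gamma,\beta):=\begin{cases}
0&\text{if }\beta=\gamma,\\
1&\text{if }\beta-\gamma\text{ is a root},\\
3&\text{if }(\beta,\gamma)<0\text{ and at least one of }\beta,\gamma\text{ is long},\\
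2&\text{otherwise.}
\end{cases}
\]
The next lemma refines the study of shortest chains of roots in \cite{MMN1}.

\begin{lemma}\label{dist}
For positive roots $\beta,\gamma$ we have $\fr l^\beta\subset\U_j(\fr u)\fr l^\gamma$ if and only if $\gamma\le\beta$ and $d(\gamma,\beta)\le j$.
\end{lemma}

\begin{proof}
The condition $\gamma\le\beta$ is necessary. If $\gamma<\beta$, some simple root $\alpha$ occurring in $\beta-\gamma$ has $(\beta-\gamma,\alpha)>0$, so $\beta-\alpha$ or $\gamma+\alpha$ is a root. By induction there are positive roots $\beta_1,\dots,\beta_m$ with
\[
0\ne\mathrm{ad}(e_{\beta_1})\cdots\mathrm{ad}(e_{\beta_m})\,e_\gamma\in\fr l^\beta .
\]
Take $m$ minimal. We must show that $m=d(\gamma,\beta)$.

By minimality, the displayed vector does not depend on the order of the factors. Hence $\gamma+\beta_i$, $\beta-\beta_i$ and $\gamma+\beta_i+\beta_l$ are positive roots for $i\ne l$. Again by minimality, $\beta_i+\beta_l$ is not a root, so $(\beta_i,\beta_l)\ge0$.

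If $\gamma$ is long, then $\langle\beta_i,\gamma^\vee\rangle=-1$ for all $i$. So $m=2-\langle\beta,\gamma^\vee\rangle=d(\gamma,\beta)$. If $\beta$ is long, then $\langle\beta_i,\beta^\vee\rangle=1$ for all $i$, and $m=2-\langle\gamma,\beta^\vee\rangle=d(\gamma,\beta)$.

Let both roots be short, of length 1, say. Then $m\le|\beta-\gamma|^2\le3$, and it remains to exclude $m=3$. In that case the $\beta_i$ are orthogonal short roots, and no two of them add up to a root. This is impossible in $B_n$, $F_4$ and $G_2$. In $C_n$ they would have disjoint supports in the standard coordinates. But each of the three supports must meet that of $\gamma$, which has only two elements.
\end{proof}

\begin{theorem}\label{flag}
Let $M$ be an orbit of any real form in any flag manifold. Then $V^j$ is the sum of the root spaces $\fr l^\beta$ such that $\gamma\le\beta$ and $d(\gamma,\beta)\le j$ for some $\gamma\in\Gamma$. The orbit is holomorphically nondegenerate if and only if $J\subset\Gamma$, and then
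\begin{equation}\label{formula}
k(M)=\max_{\beta\in\Phi^n}\ \min_{\gamma\in\Gamma,\ \gamma\le\beta}d(\gamma,\beta).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{adapted}, every negative root of $\q$ is a root of $\sigma\q$. So $\q=\fr u+(\q\cap\sigma\q)$. The second summand preserves $V^0$, whence $V^j=\U_j(\fr u)V^0$. Now apply Lemmas \ref{dist} and \ref{dict}, and note that $J$ is the set of minimal elements of $\Phi^n$.
\end{proof}

Criteria for nondegeneracy in terms of adapted Weyl chambers go back to \cite{AMN}. The point here is the formula for the order and for all higher Levi kernels.

\head{Consequences.}
For a simple root $\alpha$ of a simple Lie algebra, let $m_\alpha$ be the coefficient of $\alpha^\vee$ in the coroot of the highest root $\vartheta$. The nodes $\alpha_i$ with $m_{\alpha_i}\ge2$ are:
\begin{equation}\label{list}
\begin{gathered}
B_n:\ 2\le i\le n-1,\qquad D_n:\ 2\le i\le n-2,\qquad G_2:\ i=2,\\
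F_4:\ i\ne4,\qquad E_6:\ i\ne1,6,\qquad E_7:\ i\ne7,\qquad E_8:\ \text{all }i .
\end{gathered}
\end{equation}

\begin{cor}\label{cons}
{\rm(i)} Let $L$ be simple and $M$ a nondegenerate hypersurface orbit in a flag manifold $Z$, so that $J=\Gamma=\{\alpha\}$. Then $k(M)=1$ if $Z$ is a projective space, $k(M)=3$ if $\alpha$ occurs in \eqref{list}, and $k(M)=2$ otherwise.

{\rm(ii)} For a fixed flag manifold, the largest order of a nondegenerate orbit of a real form is the value of \eqref{formula} at $\Gamma=\Phi_J^+$, the set of positive roots in the span of $J$.

{\rm(iii)} A noncompact simple real Lie algebra $\fr g$ has a 3-nondegenerate orbit in some flag manifold if and only if the simple factors of $\fr g^\C$ are not of type $A$ or $C$, and $\fr g$ is not isomorphic to any $\fr{so}(n,1)$.
\end{cor}

\begin{proof}
ad (i): The number $m_\alpha$ is the largest coefficient of $\alpha^\vee$ in the coroot of a long root. Suppose $d(\alpha,\beta)=3$. If $\beta$ is long, the root $s_\alpha\beta$ shows that $m_\alpha\ge2$. If $\alpha$ is long, then $m_\alpha$ is the coefficient of $\alpha$ in $\vartheta$, and the root $\beta+\alpha$ shows the same.

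Conversely, let $m_\alpha\ge2$. Take a long root $\mu$ of least height whose coroot has coefficient at least 2 at $\alpha^\vee$. By minimality, $\alpha$ is the only simple root acute to $\mu$. Then $\beta:=s_\alpha\mu$ has coroot $\mu^\vee-\alpha^\vee$. So $\alpha\le\beta$ and $d(\alpha,\beta)=3$.

Finally, $k(M)=1$ requires $m_\alpha=1$ and $(\vartheta,\alpha)>0$. By the extended Dynkin diagrams, this leaves the end nodes of $A_n$ and the first node of $C_n$, that is, the projective spaces. In these cases $\beta-\alpha$ is a root for all $\beta\in\Phi^n\setminus\{\alpha\}$.

ad (ii): The set $\Gamma$ is a closed set of roots containing $J$, so $\Gamma\supset\Phi_J^+$. The value of \eqref{formula} cannot increase when $\Gamma$ grows. It thus suffices to find a conjugation acting on $\Phi$ as $-w_J$, where $w_J$ is the longest element of the Weyl group of $J$. For such a conjugation, \eqref{adapted} holds with $\Gamma=\Phi_J^+$.

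Let $\sigma_0$ be a compact conjugation preserving $\fr t$, and $h$ the sum of the coroots of $\Phi_J^+$. In the adjoint torus choose $t$ with $t^2=1$ and $\alpha(t)=-1$ for $\alpha\in J$. Then $t\exp(-\pi ih/2)$ centralizes the principal $\mathrm{SU}(2)$ of the subsystem $J$ in the compact form. In this $\mathrm{SU}(2)$, the element $\exp(\pi ih/2)$ is conjugate to one sending $h$ to $-h$. The same conjugation carries $t$ to an involution $g$ which normalizes $\fr t$ and induces $w_J$. Take $\sigma=\mathrm{Ad}(g)\sigma_0$.

ad (iii): In types $A$ and $C$ no pair $\gamma\le\beta$ has $d(\gamma,\beta)=3$. In types $B$ and $D$, with standard coordinates $\epsilon_i$, every such pair has the form $\gamma=\epsilon_a-\epsilon_b$, $\beta=\epsilon_i+\epsilon_b$ with $i<a<b$. For $\fr{so}(n,1)$, the map $-\sigma$ is the identity or changes the sign of one coordinate. If $\gamma\in\Gamma$, then $\sigma\gamma\in\Gamma$ is positive, so $\sigma\gamma=\epsilon_a+\epsilon_b$ and $d(\sigma\gamma,\beta)=1$. Thus $k(M)\le2$ in all excluded cases.

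For each remaining $\fr g$ we choose a $\sigma$-stable Cartan subalgebra and positive roots such that $J:=\{\beta>0:\sigma\beta>0\}$ consists of simple roots. For the parabolic subalgebra defined by $J$, condition \eqref{adapted} then holds with $\Gamma=J$.

For $\fr{so}(p,q)$ with $p,q\ge2$ and $p+q\ge7$, use a Cartan subalgebra of $\fr{so}(2,2)\oplus\fr{so}(p-2,q-2)$ for which $-\sigma$ interchanges $\epsilon_2$ and $\epsilon_3$ and fixes the other coordinates, except that it reverses the last one if $pq$ is odd. Then $J=\{\alpha_2\}$, and (i) applies.

For $\fr{so}^*(2n)$ and the exceptional real forms with a compact Cartan subalgebra, the Cayley transform at a noncompact root $\alpha$ gives $\sigma=-s_\alpha$. In type $G_2$ take $\alpha$ long. The positive roots can be chosen so that $\alpha$ is a node in \eqref{list}. Then $J=\{\alpha\}$, and (i) applies again.

There remain the complex algebras and the two outer forms of $E_6$. On a maximally compact Cartan subalgebra, $-\sigma$ is a diagram involution $\iota$. If $\alpha$ is a node orthogonal to $\iota\alpha$, changing the positive roots by $s_\alpha$ turns $-\sigma$ into $s_\alpha s_{\iota\alpha}\iota$, with $J=\{\alpha,\iota\alpha\}$. In the complex case take $\alpha$ from \eqref{list}. For $E_6$ take $J=\{\alpha_3,\alpha_5\}$; both roots are obtuse to the root $\alpha_1+\alpha_2+\alpha_3+2\alpha_4+\alpha_5+\alpha_6$. In either case \eqref{formula} gives $k(M)=3$.
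\end{proof}

\head{Problems.}
\begin{itemize}
\item[(A)] Does $k(M)\le4$ hold in every spherical homogeneous space? By Proposition \ref{ex4} this would be optimal.
\item[(B)] Determine the best asymptotic slope in Theorem \ref{main}. By Proposition \ref{linear} it lies between $1/3$ and $14$.
\end{itemize}

\end{document}
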